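# Hitting Meets Packing: A Short Proof for Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem Cycle-HitPack asks whether we can remove at most $k$ deletable vertices from a graph so that no $\ell$ vertex-disjoint cycles remain. Focke, Frei, Li, Marx, Schepper, Sharma, and Węgrzycki solved it in time $2^{\mathrm{poly}(k+\ell)}\cdot n^{O(1)}$ by an algorithm with several involved stages. We give a short proof of their theorem. Our algorithm is a plain search tree of depth $k$, and its correctness rests on one exchange argument. The only result we use without proof is an algorithmic version of the Erdős–Pósa theorem. The proof also yields the better running time $2^{O((k+1)p\log^2p)}\cdot n^{O(1)}$, where $p=k+\ell$.

## 1 Introduction

Hitting and packing cycles are two classic tasks in parameterized complexity. Feedback Vertex Set asks for $k$ vertices that meet every cycle, and it can be solved in time $2^{O(k)}\cdot n^{O(1)}$ [6]. Cycle Packing asks for $\ell$ vertex-disjoint cycles, and it can be solved in time $2^{O(\ell\log^2\ell/\log\log\ell)}\cdot n^{O(1)}$ [7]. Focke et al. [4] introduced the following problem, which contains the first task (for $\ell=1$) and the complement of the second (for $k=0$).

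> **Cycle-HitPack**
>
> **Input:** An $n$-vertex graph $G$, a set $U\subseteq V(G)$ of undeletable vertices, and integers $k\ge0$ and $\ell\ge1$.
>
> **Question:** Can we choose $S\subseteq V(G)\setminus U$ with $|S|\le k$ so that $G-S$ has no $\ell$ vertex-disjoint cycles?

Their main algorithmic result [4, Theorem 1.4] is that this problem can be solved in time $2^{\mathrm{poly}(p)}\cdot n^{O(1)}$, where $p:=k+\ell$. We reprove this result in a stronger form. The hardness and treewidth results of [4] are not treated here.

**Theorem 1.1.** *Cycle-HitPack can be solved deterministically in time $2^{O((k+1)p\log^2p)}\cdot n^{O(1)}$, and hence in time $2^{\mathrm{poly}(p)}\cdot n^{O(1)}$.*

**The Earlier Proof.** The only previous proof we know of is the one in [4]. It finds a small feedback vertex set $F$ and guesses which part of $F$ is deleted. It then proceeds in four stages:

1. A marking procedure bounds the degrees in the forest $G-F$.
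2. Packings are rerouted to use only *usable* paths, and a dichotomy involving *rich pairs* bounds the number of such paths through a vertex.
3. A branching procedure collects paths that have to be hit.
4. A second branching algorithm hits the collected paths.

Tracing the bounds through these stages gives the exponent $O(p^{13}\log^{13}p)$. We replace all four stages by one lemma (Lemma 3.4), which computes a small set of vertices to branch on.

**Origin of the Ideas.** From [4] we keep the reduction to a small feedback vertex set and the view of a packing as a few paths in a forest. Our count of disjoint spare subtrees is of the same kind as the counts behind their marking procedure and rich pairs; see also the marking argument of Lokshtanov et al. [8].

Pushing a solution toward the root is the idea behind the algorithm of Guo and Niedermeier for Multicut in Trees [5], and a relative of it underlies important separators [9]. It appears in [4] in the last stage, for an explicit list of paths. Testing a part of a graph against all possible behaviors of the rest goes back at least to Fellows and Langston [3]. Our contribution is to push the solution of the original problem, and to show that the packing which blocks the push locates a solution vertex.

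**Discussion and Open Problems.** For every fixed $k$, our bound is $2^{O(\ell\log^2\ell)}\cdot n^{O(1)}$, which is the textbook bound for Cycle Packing. When both parameters grow, the exponent is roughly quadratic in $p$. We do not know whether it can be reduced to $p\cdot\mathrm{polylog}(p)$.

## 2 Technical Overview

Let $F$ be a feedback vertex set of size $f$, and root the forest $G-F$. We can afford to branch on the vertices of $F$, so consider a solution $S$ inside the forest. Choose $S$ as close to the root as possible, and let $v$ be a deepest deletable vertex that has a vertex of $S$ strictly below it.

If we replace the part of $S$ below $v$ by $v$ itself, we no longer have a solution, so $\ell$ disjoint cycles appear. The parts of these cycles that are not below $v$ form a *pattern* of connections between vertices of $F$. There are only $(f+1)^f$ patterns, so we can try them all.

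For the right pattern, $v$ is a lowest deletable vertex below which the pattern can be completed to $\ell$ disjoint cycles. There are at most $k+2f$ such vertices, since otherwise one completion would survive in $G-S$. So we can try all choices of $v$ as well.

Finally, take any completion below $v$. The solution must hit it, and can do so only at a topmost deletable vertex below $v$. The completion contains at most $2f$ of these, and we branch on them.

## 3 Cycle-HitPack Parameterized by $k+\ell$

We call the vertices outside $U$ *deletable*, and a set $S$ as in the problem statement a *solution*. A *packing* always consists of exactly $\ell$ vertex-disjoint cycles. Our auxiliary graphs are multigraphs, in which a loop or a pair of parallel edges counts as a cycle.

### Step 0: Obtaining a Feedback Vertex Set

We use the following algorithmic form of the Erdős–Pósa theorem [2].

**Proposition 3.1** ([7, Theorem 2]). *There are a constant $c$ and a deterministic algorithm that, given an $n$-vertex graph and an integer $q\ge1$, outputs in time $(q+n)^{O(1)}$ either $q$ vertex-disjoint cycles or a feedback vertex set of size at most $cq\log q$.*

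It reduces our task to the next statement.

**Theorem 3.2.** *Given a feedback vertex set $F$ of size $f$, Cycle-HitPack can be solved in time $2^{O((k+1)f\log(k+f+1))}\cdot n^{O(1)}$.*

*Proof of Theorem 1.1.* Apply Proposition 3.1 with $q=k+\ell$. If it returns $k+\ell$ disjoint cycles, then at least $\ell$ of them survive any $k$ deletions, and we answer No. Otherwise we apply Theorem 3.2 with $f=O(p\log p)$. ∎

To prove Theorem 3.2, we need to find packings. The following subroutine is the standard dynamic program for graphs of bounded treewidth (see [1, Chapter 7]). For completeness, we prove it in Section 3.1.

**Lemma 3.3.** *Given a multigraph $H$ with a feedback vertex set of size $f$, we can find a packing in $H$, or conclude that none exists, in time $2^{O(f\log f)}\cdot(|V(H)|+|E(H)|)^{O(1)}$.*

The heart of the proof is the following lemma, which we prove in Steps 1 and 2.

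**Lemma 3.4 (Candidates).** *Let $(G,U,k,\ell)$ be an instance in which $G$ has a packing, and let $F$ be a given feedback vertex set of size $f$. In time $2^{O(f\log f)}\cdot n^{O(1)}$ we can compute a set $Z$ of deletable vertices with*
$$|Z|\le f+2f(k+2f)(f+1)^f$$
*such that, if there is a solution, then some solution intersects $Z$.*

### Step 1: Constructing the Candidate Set

Add an isolated deletable vertex $r$ to $G$. This is harmless, because $r$ lies on no cycle and will not belong to $Z$. Let $T$ be the tree obtained from $G-F$ by joining $r$ to one vertex of every other component, and root $T$ at $r$. The joining edges belong only to $T$, not to $G$.

For $v\in V(T)$, let $D_v$ be the set of proper descendants of $v$. An *antichain* is a set $A\subseteq V(T)$ for which the sets $\{a\}\cup D_a$ with $a\in A$ are pairwise disjoint.

**Definition 3.5 (Patterns, Critical Vertices, Top Vertices).** A *pattern* is a partial map $\pi\colon F\to F$. For $v\in V(T)$, the multigraph $G_{v,\pi}$ is obtained from $G[F\cup D_v]$ by adding a new edge from $u$ to $\pi(u)$ for each $u$ in the domain of $\pi$. These edges are undirected, and they may be loops or parallel to other edges.

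- A deletable vertex $v\in V(T)$ is *$\pi$-critical* if $G_{v,\pi}$ has a packing, but $G_{w,\pi}$ has no packing for any deletable $w\in D_v$.
- A deletable vertex $z\in D_v$ is a *top vertex of $D_v$* if there is no deletable $w\in D_v$ with $z\in D_w$.

There are $(f+1)^f$ patterns, and $F$ is a feedback vertex set of every $G_{v,\pi}$. By definition, the $\pi$-critical vertices form an antichain, and so do the top vertices of $D_v$.

**Observation 3.6.** *Let $\mathcal C$ be a packing in $G$ or in some $G_{v,\pi}$, and let $A$ be an antichain. Then $\mathcal C$ intersects $\{a\}\cup D_a$ for at most $2f$ vertices $a\in A$.*

*Proof.* Every cycle meets $F$, so $\mathcal C-F$ consists of at most $f$ paths of $T$. If a path of $T$ intersects $\{a\}\cup D_a$, then at least one of its ends lies in this set, since only one edge of $T$ can leave the set. The sets are pairwise disjoint, and there are at most $2f$ ends. ∎

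We construct $Z$ as follows.

1. Start with $Z:=F\setminus U$.
2. For every pattern $\pi$, compute the $\pi$-critical vertices by applying Lemma 3.3 to all graphs $G_{v,\pi}$. Discard $\pi$ if there are more than $k+2f$ of them.
3. For every remaining pattern $\pi$ and every $\pi$-critical vertex $v$, take one packing $\mathcal C_{v,\pi}$ in $G_{v,\pi}$. Add to $Z$ all top vertices of $D_v$ that lie on $\mathcal C_{v,\pi}$.

By Observation 3.6, each pair $(v,\pi)$ contributes at most $2f$ vertices, which gives the claimed bound on $|Z|$. We use Lemma 3.3 at most $(n+1)(f+1)^f$ times, which gives the claimed running time.

### Step 2: The Exchange Argument

*Proof of Lemma 3.4.* It remains to show that, if a solution exists, then some solution intersects $Z$. A solution that intersects $F$ also intersects $Z$, so assume that all solutions lie in $V(T)$. Choose a solution $S$ that minimizes the sum of the depths of its vertices in $T$.

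As $G$ has a packing, $S$ intersects $D_r$. Hence we can choose a deepest deletable vertex $v$ of $T$ with $S\cap D_v\neq\varnothing$. By this choice,
$$S\cap D_w=\varnothing\quad\text{for every deletable } w\in D_v. \tag{1}$$

The set $S':=(S\setminus D_v)\cup\{v\}$ consists of at most $k$ deletable vertices and has a smaller sum of depths than $S$. So $S'$ is not a solution, and $G-S'$ has a packing $\mathcal C$.

Since $\mathcal C$ avoids $v$, every path of $\mathcal C-F$ either lies in $D_v$ or is disjoint from $D_v$. Call the paths of the second kind *outer paths*. They avoid $S$, because $S\subseteq S'\cup D_v$.

Orient each cycle of $\mathcal C$. Each outer path is entered from a vertex $u\in F$ and left toward a vertex $u'\in F$, possibly with $u'=u$. Set $\pi(u):=u'$. Different outer paths are entered from different vertices, so this defines a pattern $\pi$. Replacing each outer path and its two attaching edges by the new edge $uu'$ turns $\mathcal C$ into a packing in $G_{v,\pi}$.

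The replacement can be reversed, which gives the following.

**Claim 3.7.** *Let $w\in V(T)$ be such that $D_w$ is disjoint from all outer paths. Then every packing in $G_{w,\pi}$ contains a vertex of $S\cap D_w$.*

*Proof of Claim.* Suppose a packing in $G_{w,\pi}$ avoids $S\cap D_w$. Then it avoids $S$, as $S\cap F=\varnothing$. Replace each new edge that it uses by the corresponding outer path and its two attaching edges. The outer paths are pairwise disjoint and avoid $F\cup D_w\cup S$. We therefore obtain a packing in $G-S$, a contradiction. ◇

We apply the claim three times.

**The vertex $v$ is $\pi$-critical.** We have seen that $G_{v,\pi}$ has a packing. Let $w\in D_v$ be deletable. Then $D_w\subseteq D_v$ is disjoint from the outer paths, and it is disjoint from $S$ by (1). By Claim 3.7, $G_{w,\pi}$ has no packing.

**The pattern $\pi$ is not discarded.** If $w$ is $\pi$-critical, then $G_{w,\pi}$ has a packing. By Claim 3.7, $D_w$ then intersects $S$ or an outer path. The $\pi$-critical vertices form an antichain. So the first alternative holds for at most $k$ of them and, by Observation 3.6 applied to $\mathcal C$, the second holds for at most $2f$.

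**The solution $S$ intersects $Z$.** By the last two paragraphs, the construction of $Z$ picks a packing $\mathcal C_{v,\pi}$. By Claim 3.7 with $w=v$, this packing contains a vertex $z\in S\cap D_v$. By (1), $z$ is a top vertex of $D_v$. Hence $z\in Z$. ∎

### Step 3: The Search Tree

*Proof of Theorem 3.2.* Use Lemma 3.3 to test whether $G$ has a packing. If it has none, answer Yes. If it has one and $k=0$, answer No. Otherwise compute $Z$ by Lemma 3.4. For each $z\in Z$, recursively solve the instance $(G-z,U,k-1,\ell)$ with the feedback vertex set $F\setminus\{z\}$. Answer Yes if and only if some recursive call does.

The instance for $z$ has a solution exactly when the current instance has a solution containing $z$. Thus the algorithm is correct by Lemma 3.4.

The search tree has depth at most $k$. Each node has $2^{O(f\log(k+f+1))}$ children and takes time $2^{O(f\log f)}\cdot n^{O(1)}$. The running time follows. ∎

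### 3.1 Proof of Lemma 3.3: Finding a Packing

*Proof.* Let $F$ be the given feedback vertex set. The *terminals* of a set $A\subseteq E(H)$ are the vertices of $F$ and the vertices incident to both an edge in $A$ and an edge outside $A$. A *partial packing in $A$* is a subset of $A$ in which every terminal has degree at most 2 and every other vertex has degree 0 or 2, where loops count twice. Its *trace* is the multigraph on the terminals obtained by suppressing the other vertices of degree 2. This is well defined, because every cycle meets $F$.

A trace has maximum degree at most 2, so it can be oriented with all out-degrees at most 1. Hence there are at most $(t+1)^t$ traces on $t$ terminals. A *table* for $A$ stores one partial packing for each trace that occurs. If $|A|\le1$, a table is found by inspection.

Let $A$ and $A'$ be disjoint. Every partial packing in $A\cup A'$ is the union of one in $A$ and one in $A'$. A vertex incident to edges of both sets is a terminal of both. So the two traces determine whether such a union is a partial packing and, if it is, its trace. We can thus *merge* tables for $A$ and $A'$ into a table for $A\cup A'$ by trying all pairs of entries.

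Root each tree of $H-F$, and let $A_v$ be the set of edges of $H$ with an end in the subtree rooted at $v$. Then $A_v$ is the disjoint union of the sets $A_c$ for the children $c$ of $v$ and of the single edges from $v$ to $F$ or to its parent. Working bottom-up, we merge these pieces one at a time. During these merges, only $v$ and its parent can be terminals outside $F$. At the end, we merge the tables of the roots and of the single edges within $F$, which gives a table for $E(H)$. In total there are $O(|V(H)|+|E(H)|)$ merges, and each table has at most $(f+3)^{f+2}$ entries.

The edge set of every packing is a partial packing in $E(H)$, and a partial packing has as many cycles as its trace. Hence $H$ has a packing if and only if some entry of the final table contains at least $\ell$ cycles, and any $\ell$ of these form a packing. ∎
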